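\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Tensor products of injective and pure-injective modules]{Tensor products of injective and pure-injective modules over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The pure-injective modules over a commutative ring $R$ are closed under tensor products if and only if $R$ is an artinian principal ideal ring. Yoneda's question, which asks the same for injective modules and was settled by Enochs and Jenda for noetherian rings, is answered for all rings with nilpotent nilradical and for all arithmetical rings: the condition is that injective modules localize to projective modules over the total quotient ring.
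\end{abstract}
\maketitle

Yoneda asked when the tensor product of two injective modules over a commutative ring $R$ is injective. Call $R$ a \textbf{Yoneda ring} if this always happens. Domains are Yoneda rings by Hattori \cite{Hat}. Ishikawa \cite{Ish} proved that a noetherian ring with flat injective hull is a Yoneda ring, and Enochs and Jenda \cite{EJ} proved the converse for noetherian rings. Without a chain condition their criterion fails.

\begin{example} \label{E:prod} \textnormal{Let $K$ be a field and $R=K^{\mathbb N}$, with primitive idempotents $a_k$. This ring is its own injective hull, so $R^{\mathbb N}$ is injective. Put $X=R^{\mathbb N}\otimes_RR^{\mathbb N}$. In $a_kX\cong K^{\mathbb N}\otimes_KK^{\mathbb N}$ choose a tensor $w_k$ of rank $k$. If $X$ were injective, some $w\in X$ would satisfy $a_kw=w_k$ for all $k$. But $w$ is a sum of finitely many pure tensors, which bounds the ranks of the $a_kw$.}
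\end{example}

The same question for pure-injective modules was raised and studied by Pournaki, Torrecillas, Tousi and Yassemi \cite{PTTY}. Some tensor products do remain pure-injective: over a valuation ring this holds for the product of a flat pure-injective module and a uniserial module \cite[Proposition 7]{Cou}. We have found no answer for arbitrary commutative rings in the literature. Our first theorem gives one.

\begin{theorem} \label{T:pure} Let $R$ be a commutative ring. The tensor product of any two pure-injective $R$-modules is pure-injective if and only if $R$ is an artinian principal ideal ring.
\end{theorem}

The second theorem concerns Yoneda's original question. It contains the results of \cite{Hat}, \cite{Ish} and \cite{EJ} quoted above, since a noetherian ring has flat injective hull exactly when its total quotient ring is quasi-Frobenius.

\begin{theorem} \label{T:inj} Let $R$ be a commutative ring with total quotient ring $Q$. The following conditions are equivalent, and they imply that $R$ is a Yoneda ring.
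\begin{enumerate}
\item $Q\otimes_RE$ is a projective $Q$-module for every injective $R$-module $E$.
\item $Q$ is quasi-Frobenius and, for all $a_1,\dots,a_n\in R$, the module $H=\{c\in R^n\mid\sum c_ia_i=0\}$ has a finitely generated submodule containing $sH$ for some non-zerodivisor $s$.
\item The tensor product of any two injective $R$-modules is $\Sigma$-injective.
\end{enumerate}
Conversely, a Yoneda ring satisfies these conditions if its nilradical is nilpotent or if it is arithmetical.
\end{theorem}

We do not know whether the converse holds for all commutative rings. This part of Yoneda's question remains open.

\bigskip
From now on rings are commutative with $1$, and $\otimes$ means $\otimes_R$. A \textbf{valuation ring} is a ring whose ideals form a chain; zerodivisors are allowed. A ring is \textbf{arithmetical} if its localizations at prime ideals are valuation rings. A module is \textbf{$\Sigma$-injective} if all direct sums of copies of it are injective. For an ideal $I$ and a module $X$ we write $X[I]=\{x\in X\mid Ix=0\}$. A prime $P$ is \textbf{weakly associated} if it is minimal over $(0:t)$ for some $t\ne0$. Minimal primes are weakly associated, and every zerodivisor lies in a weakly associated prime. The residue field at $P$ is $\kappa(P)$.

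A \textbf{pp-formula} $\varphi$ is a finite homogeneous system of $R$-linear equations with one distinguished unknown. The values of this unknown in the solutions in a module $X$ form a submodule $\varphi(X)$, and every homomorphism $X\to Y$ maps $\varphi(X)$ into $\varphi(Y)$. If $X$ is pure-injective, a descending sequence of cosets of such submodules has non-empty intersection. Products of pure-injective modules are pure-injective, and an $R/I$-module is pure-injective over $R/I$ if and only if it is so over $R$. See \cite[Chapter 7]{JL} for these facts.

For each ring $R$ there is an ultrafilter such that the ultrapower $M^*$ of every $R$-module $M$ is pure-injective. Indeed, the ultrapowers can be made $(|R|+\aleph_0)^+$-saturated \cite[Theorems 6.1.4 and 6.1.8]{CK}, and such modules are pure-injective \cite[Chapter 7]{JL}. A star always refers to an ultrafilter of this kind for the ring at hand. Finally, by \cite{FW}, a ring is quasi-Frobenius if and only if its injective modules are projective, and then its projective modules are injective.

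\bigskip
Both theorems rest on the following general form of Example~\ref{E:prod}.

\begin{lemma} \label{L:rank} Let $M$ and $N$ be modules such that $M^{\mathbb N}\otimes N^{\mathbb N}$ is pure-injective. Let $(\varphi_k)_{k\ge1}$ be pp-formulas with $\varphi_{k+1}(X)\subseteq\varphi_k(X)$ for every module $X$, and let $z_k\in\varphi_k(M\otimes N)$. Then there are integers $k>r\geq 1$ and elements $x_{il}\in M$, $y_{lj}\in N$ such that
\[\sum_{l=1}^rx_{il}\otimes y_{lj}\equiv\delta_{ij}z_k\pmod{\varphi_{k+1}(M\otimes N)}\qquad(1\le i,j\le k).\]
\end{lemma}
\textbf{Proof.} Put $I=\{(k,i)\mid1\le i\le k\}$ and $X=M^I\otimes N^I$. For $\alpha,\beta\in I$, the canonical injections and projections give maps $\iota_\alpha:M\otimes N\to X$, using the index $\alpha$ on both sides, and $\pi_{\alpha\beta}:X\to M\otimes N$. Let
\[w_k=\sum_{i=1}^k\iota_{(k,i)}(z_k)\in\varphi_k(X).\]
The cosets $w_1+\dots+w_k+\varphi_{k+1}(X)$ form a descending sequence, so they have a common element $w$. Write $w=\sum_{l=1}^ru_l\otimes v_l$ and take $k=r+1$. Let $x_{il}$ be the $(k,i)$-coordinate of $u_l$ and $y_{lj}$ the $(k,j)$-coordinate of $v_l$. The map $\pi_{(k,i)(k,j)}$ kills $w_1,\dots,w_{k-1}$ and sends $w_k$ to $\delta_{ij}z_k$. Applying it to $w$ gives the congruence. \qed

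\begin{lemma} \label{L:seq} Let $M$ be a module such that $M^{\mathbb N}\otimes M^{\mathbb N}$ is pure-injective, and let $e\in M$. For $k\ge1$ let $T_k$ be an $R$-algebra which is a valuation ring, and let $f_k:M\to T_k$ be an $R$-linear map with $f_k(e)=1$. Then there is no sequence $(a_k)$ in $R$, with $a_k\ne0$ in $T_k$, of either of the following kinds:
\begin{itemize}
\item[(a)] $a_{k+1}=a_kb_k$, where $b_k\in R$ is not a unit in $T_k$;
\item[(b)] $a_ja_k=0$ for $j\ne k$, and $a_k$ is a unit in $T_k$.
\end{itemize}
\end{lemma}
\textbf{Proof.} Suppose that such a sequence exists. We use Lemma~\ref{L:rank} with $z_k=a_ke\otimes e$. In case (a) we take $\varphi_k(X)=a_kX$, and in case (b) we take $\varphi_k(X)=X[(a_1,\dots,a_{k-1})]$. Apply the map $x\otimes y\mapsto f_k(x)f_k(y)$ to the resulting congruences. We obtain a $k\times r$ matrix $A$ and an $r\times k$ matrix $B$ over $T_k$, with $r<k$, such that $AB=a_k(I_k+b_kW)$ for some matrix $W$ in case (a), and $AB=a_kI_k$ in case (b). So in both cases $AB=a_kU$ with $U$ invertible.

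In any finite subset of $T_k$ one element divides the others. Hence elementary row operations bring $A$ to a matrix whose last row is zero. Thus $vA=0$ for a row $v$ of some invertible matrix. Then $a_kvU=0$, whence $a_k=0$ in $T_k$, a contradiction. \qed

\bigskip
Sequences of kind (a) and (b) will be obtained as follows.

\begin{lemma} \label{L:exist} Let $R$ be a ring.
\begin{enumerate}
\item If $R_P$ is a non-artinian valuation ring, there are $a_k\in R$ and $b_k\in P$ with $a_{k+1}=a_kb_k$ and $a_k\ne0$ in $R_P$ for all $k$.
\item If $R$ has infinitely many minimal primes, there are $a_k\in R$ and minimal primes $P_k$ such that $a_k\notin P_k$ and $a_ja_k$ is nilpotent for $j\ne k$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. If $(I_k)$ is a strictly descending sequence of ideals of $R_P$ and $c_k\in I_k\setminus I_{k+1}$, then the ideals $c_kR_P$ descend strictly. Take for $a_1$ a numerator of $c_1$, and for $b_k$ a numerator of an element that multiplies $c_k$ into $c_{k+1}$.

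$(2)$. The space of minimal primes is Hausdorff. Indeed, if $a\in P'\setminus P$, then $ab$ is nilpotent for some $b\notin P'$, and the basic open sets $D(a)$ and $D(b)$ separate $P$ from $P'$. An infinite Hausdorff space contains a sequence of pairwise disjoint non-empty open sets, and we may take them to be basic open sets $D(a_k)$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:pure}}

Over an artinian principal ideal ring every module is a direct sum of cyclic modules \cite{Kot}. So every pure exact sequence splits, and every module is pure-injective.

Conversely, assume that the pure-injective $R$-modules are closed under tensor products. Every factor ring of $R$ inherits this property, so Lemma~\ref{L:seq} applies to each factor ring $\bar R$, with $M=\bar R^*$ and $e=1$.

Suppose that $\bar R$ is a domain containing a nonzero non-unit $s$. Choose a valuation domain $V\supseteq\bar R$ in which $s$ is not a unit. Then $a_k=s^k$ and $T_k=V^*$ contradict Lemma~\ref{L:seq}(a). Hence every prime of $R$ is maximal. Next let $\bar R$ be $R$ modulo its nilradical. If it had infinitely many primes, Lemma~\ref{L:exist}(2) would contradict Lemma~\ref{L:seq}(b), with $T_k=\kappa(P_k)^*$. So $R$ is a finite product of local rings, and we may assume that $R$ is local, with maximal ideal $P$ and residue field $K$.

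If $R$ is a valuation ring, then so is $R^*$. By Lemmas~\ref{L:exist}(1) and \ref{L:seq}(a), with $T_k=R^*$, the ring $R$ is artinian, and therefore principal.

It remains to exclude the case where $R$ contains elements $a,b$ neither of which divides the other. Replacing $R$ by $R/(Pa+Pb)$, we may assume that $Pa=Pb=0$ and that $a,b$ are linearly independent over $K$. Let $\varphi_k(X)$ be the set of $u_0\in X$ for which there are $u_1,\dots,u_k\in X$ with
\[au_i=bu_{i+1}\qquad(0\le i<k).\]
Let $M_k$ be the module with generators $v_0,\dots,v_k$ and relations $av_i=bv_{i+1}$ for $0\le i<k$. Then $v_0\in\varphi_k(M_k)$.

We claim that $\varphi_{k+1}(M_k)\subseteq PM_k$. Identify $M_k/PM_k$ with the space of polynomials of degree at most $k$ in $K[t]$, by $v_i\mapsto t^i$, and write $\bar u$ for the class of $u$. The $K$-space $aM_k+bM_k$ is generated by the $av_i$ and the $bv_i$, subject only to the above relations. So there is a $K$-linear map $aM_k+bM_k\to K[t]$ with $au\mapsto t\bar u$ and $bu\mapsto\bar u$. If $au_i=bu_{i+1}$ for $0\le i\le k$, it follows that $\bar u_{k+1}=t^{k+1}\bar u_0$. Comparing degrees gives $\bar u_0=0$, as claimed.

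Now put $M=\prod_kM_k^*$ and $N=R^*$. Both are pure-injective $R$-modules, and $M$ is an $R^*$-module. Let $z_k=v_0\otimes1$, where $v_0$ is taken in the $k$-th factor. The map $M_k\to K$, $u\mapsto\bar u(0)$, induces an $R^*$-linear map $f_k:M\to M_k^*\to K^*$. By the claim, $f_k$ kills $\varphi_{k+1}(M)$. Hence the map $M\otimes N\to K^*$, $x\otimes y\mapsto f_k(yx)$, kills $\varphi_{k+1}(M\otimes N)$, and it sends $z_k$ to $1$. Moreover $f_k(yx)=f_k(x)\bar y$, where $\bar y$ is the image of $y$ in $K^*$. By Lemma~\ref{L:rank}, the identity matrix of size $k$ over the field $K^*$ has rank at most $r<k$. This is absurd. \qed

\bigskip
We turn to injective modules. Let $E_0$ be the injective hull of $R$, and let $e$ denote $1\in R$ viewed in $E_0$. We write $C_d=E_0^{\otimes d}$ and $e_d=e^{\otimes d}$.

\begin{lemma} \label{L:basic} Let $R$ be a ring and $s\in R$.
\begin{enumerate}
\item If $E$ is injective, then $sE=E[(0:s)]$.
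\item If $A=sA$ and $B=sB$, then $s$ acts bijectively on $A\otimes B$.
\item If $P$ is weakly associated, there is an $R$-linear map $f:E_0\to\kappa(P)$ with $f(e)=1$.
\item Every ring of fractions of a Yoneda ring is a Yoneda ring.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. If $(0:s)x=0$, extend the map $sR\to E$, $s\mapsto x$, to $R$.

$(2)$. Given $x\in A$ and $y\in B$, choose $x'$ with $sx'=x$. Since $y\in sB$, the element $x'\otimes y$ does not depend on this choice. The rule $x\otimes y\mapsto x'\otimes y$ defines an inverse of $s$.

$(3)$. It is enough to show that $e\ne0$ in $E_0\otimes\kappa(P)$. Otherwise $ue\in JE_0$ for some $u\notin P$ and some finitely generated ideal $J\subseteq P$. Then $u(0:J)=0$, so $JR_P$ has zero annihilator in $R_P$. But $P$ is minimal over some $(0:t)$, so $t\ne0$ in $R_P$ and a power of $J$ kills $t$ in $R_P$. This is a contradiction.

$(4)$. An $S^{-1}R$-module is injective over $S^{-1}R$ if and only if it is injective over $R$, and the tensor products over the two rings agree. \qed

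\begin{proposition} \label{P:zerodiv} Let $R$ be a Yoneda ring with nilradical $\mathfrak n$. Suppose that some zerodivisor $s$ lies in no minimal prime. Then some tensor product of two injective modules has a direct summand $Y\ne0$ with $Y[\mathfrak n]=0$.
\end{proposition}
\textbf{Proof.} Apply Lemma~\ref{L:rank} to $M=N=E_0$, $\varphi_k(X)=s^kX$ and $z_k=s^ke_2$. We get $k>r$ and elements of $C_2$ of the form
\[w_{ij}=\sum_{l=1}^rx_{il}\otimes y_{lj}=s^k(\delta_{ij}e_2+sc_{ij})\qquad(1\le i,j\le k).\]
We form a determinant of this matrix in $C_{2k}$. For a permutation $\sigma$ of $\{1,\dots,k\}$, define $\tau_\sigma:C_2^{\otimes k}\to C_k\otimes C_k=C_{2k}$ by
\[\tau_\sigma\Big(\bigotimes_i(x_i\otimes y_i)\Big)=\Big(\bigotimes_ix_i\Big)\otimes\Big(\bigotimes_jy_{\sigma^{-1}(j)}\Big),\]
and put $\Delta=\sum_\sigma\mathrm{sgn}(\sigma)\,\tau_\sigma(w_{1\sigma(1)}\otimes\dots\otimes w_{k\sigma(k)})$. The first expression for $w_{ij}$ gives
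\[\Delta=\sum_\lambda\sum_\sigma\mathrm{sgn}(\sigma)\Big(\bigotimes_ix_{i,\lambda(i)}\Big)\otimes\Big(\bigotimes_jy_{\lambda(\sigma^{-1}(j)),j}\Big),\]
where $\lambda$ runs over the maps $\{1,\dots,k\}\to\{1,\dots,r\}$. Since $k>r$, for each $\lambda$ there is a transposition $\rho$ with $\lambda\rho=\lambda$, and the terms of $\sigma$ and $\sigma\rho$ cancel. So $\Delta=0$. The second expression gives $\Delta=s^{k^2}(e_{2k}+sc)$ for some $c\in C_{2k}$.

Put $n=k^2$ and $C=C_{2k}$. We have shown that $s^ne_{2k}\in s^{n+1}C$. Every element of $E_0$ is the image of $e$ under an endomorphism of $E_0$. So every pure tensor of $C$ is the image of $e_{2k}$ under an endomorphism of $C$. Hence $A=s^nC$ satisfies $A=sA$.

Let $\iota:A\otimes A\to C\otimes C$ be the natural map, and let $\mu:C\otimes C\to A\otimes A$ be given by $\mu(x\otimes y)=s^nx\otimes s^ny$. Both $\mu\iota$ and $\iota\mu$ are multiplication by $s^{2n}$, and $\mu\iota$ is bijective by Lemma~\ref{L:basic}(2). Therefore
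\[C\otimes C=\iota(A\otimes A)\oplus Y,\qquad\text{where }Y=\ker\mu\text{ and }s^{2n}Y=0.\]
Since $R$ is a Yoneda ring, $C$ and $Y$ are injective.

The zerodivisor $s$ lies in a weakly associated prime $P$. Lemma~\ref{L:basic}(3) yields a linear map $C\otimes C\to\kappa(P)$ sending $e_{4k}$ to $1$. So $s$ is not surjective on $C\otimes C$, and $Y\ne0$. Finally $(0:s^{2n})\subseteq\mathfrak n$, because $s$ lies in no minimal prime. By Lemma~\ref{L:basic}(1), $Y[\mathfrak n]\subseteq s^{2n}Y=0$. \qed

\begin{proposition} \label{P:local} A local Yoneda ring $R$ with nilpotent maximal ideal $P$ is quasi-Frobenius.
\end{proposition}
\textbf{Proof.} We may assume that $P\ne0$. Choose $0\ne z\in R[P]$. Then $z\in P$ and $(0:z)=P$, so $E[P]=zE$ for every injective module $E$.

We claim that $E[zR]\subseteq PE$ for every injective $E$. If not, choose an injective $E$ and $x\in E\setminus PE$ with $zx=0$ and $P^jx=0$, where $j$ is as small as possible among all such pairs $(E,x)$. We have $j\ge2$, because $E[P]=zE\subseteq PE$. Now $P^{j-1}x\subseteq zE$ and $zx=0$, so $P^{j-1}(x\otimes x)=0$. The module $E\otimes E$ is injective, and $z(x\otimes x)=0$. Moreover $x\otimes x\notin P(E\otimes E)$, since its image in $E/PE\otimes E/PE$ is nonzero. This contradicts the choice of $j$.

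Apply the claim to the injective hull $E$ of $R/zR$. The class of $1$ lies in $PE$, so it is killed by $R[P]$. Thus $R[P]=zR$.

Now let $E$ be any injective module. Lifting a basis of $E/PE$ gives a map $g:F\to E$ with $F$ free, which is surjective because $P$ is nilpotent. If $\ker g\ne0$, then $\ker g$ meets $F[P]=zF$. So $g(zy)=0$ for some $y\in F\setminus PF$, and $g(y)\in E[zR]\setminus PE$, contrary to the claim. Hence every injective module is free. \qed

\begin{proposition} \label{P:reduc} Let $R$ be a Yoneda ring with finitely many minimal primes, and suppose that every zerodivisor lies in one of them. If $PR_P$ is nilpotent for each minimal prime $P$, then $R$ satisfies condition $(1)$ of Theorem~\ref{T:inj}.
\end{proposition}
\textbf{Proof.} By prime avoidance, the primes of $Q$ come from the minimal primes of $R$. So $Q$ is the finite product of the corresponding rings $R_P$, and it is quasi-Frobenius by Lemma~\ref{L:basic}(4) and Proposition~\ref{P:local}. In particular $Q$ is an injective $R$-module. For injective $E$, the module $Q\otimes E$ is then injective over $R$, hence injective over $Q$, hence projective over $Q$. \qed

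\bigskip
\textbf{Proof of Theorem~\ref{T:inj}}

Condition $(1)$ implies that $Q$ is quasi-Frobenius, because every injective $Q$-module $E$ is injective over $R$ and equals $Q\otimes E$. It is clear that $(3)$ implies that $R$ is a Yoneda ring.

$(1)\Rightarrow(2)$. As $Q$ is noetherian, there is a finitely generated $L\subseteq H$ with $QL=QH$. Let $E$ be the injective hull of $R^n/L$, and let $y_1,\dots,y_n\in E$ be the images of the standard basis. In the injective $Q$-module $Q\otimes E$, the $y_i$ satisfy all the $Q$-linear relations of the $a_i$. So $y_i=a_ix$ for all $i$ and some $x\in Q\otimes E$. Clearing denominators, we find a non-zerodivisor $s$ and $x'\in E$ with $sy_i=a_ix'$ in $E$. For $c\in H$ this gives $s\sum c_iy_i=0$, that is, $sc\in L$.

$(2)\Rightarrow(1)$. Let $E$ be injective. We check Baer's criterion for $Q\otimes E$. An ideal of $Q$ is generated by finitely many $a_i\in R$. Up to a unit of $Q$, a homomorphism from it to $Q\otimes E$ is given by $a_i\mapsto1\otimes y_i$ with $y_i\in E$. Let $sH\subseteq L\subseteq H$ with $L$ finitely generated. There is a non-zerodivisor $u$ such that $u\sum c_iy_i=0$ in $E$ for all $c\in L$. Then $a_i\mapsto suy_i$ defines a homomorphism $\sum a_iR\to E$, which extends to $R$. So $Q\otimes E$ is injective, and hence projective, over $Q$.

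$(1)\Rightarrow(3)$. Let $E$ and $E'$ be injective. By Lemma~\ref{L:basic}(1) and (2), $E\otimes E'$ is a $Q$-module. So it equals $(Q\otimes E)\otimes_Q(Q\otimes E')$, which is projective over $Q$. All direct sums of copies of it are injective over $Q$, and therefore over $R$.

$(3)\Rightarrow(1)$. A $\Sigma$-injective module is a direct sum of injective hulls of modules $R/P$, where $P$ is prime and $R_P$ is noetherian \cite{Cai,Bec}. In particular, a nonzero $\Sigma$-injective module has a nonzero element killed by the nilradical. By Proposition~\ref{P:zerodiv}, every zerodivisor lies in a minimal prime. Decompose $C_2$ in this way. The element $e_2$ has finitely many nonzero components, so it is killed by a product of powers of primes $P_1,\dots,P_m$ with each $R_{P_i}$ noetherian. By Lemma~\ref{L:basic}(3), the annihilator of $e_2$ lies in every minimal prime. So every minimal prime is one of the $P_i$, and Proposition~\ref{P:reduc} applies.

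\medskip
Now let $R$ be a Yoneda ring whose nilradical $\mathfrak n$ satisfies $\mathfrak n^m=0$. Then $Y[\mathfrak n]\ne0$ for every module $Y\ne0$. By Proposition~\ref{P:zerodiv}, every zerodivisor lies in a minimal prime. Suppose that there are infinitely many minimal primes, and take $a_k$ and $P_k$ as in Lemma~\ref{L:exist}(2). The elements $a_k^m$ have pairwise products zero. By Lemma~\ref{L:basic}(3), this contradicts Lemma~\ref{L:seq}(b) with $M=E_0$ and $T_k=\kappa(P_k)$. So Proposition~\ref{P:reduc} gives $(1)$.

\medskip
Finally, let $R$ be an arithmetical Yoneda ring, and let $P$ be a weakly associated prime. Every non-unit of the valuation ring $V=R_P$ is a zerodivisor. We show that $V$ is a pure submodule of $(E_0)_P$. Finitely presented $V$-modules are direct sums of modules $V/cV$ \cite[Theorem 1]{War}. So it is enough to prove that $(0:c)\subseteq(0:a)$ implies $a\in cV$, for $a,c\in V$. This is clear if $c=0$. Suppose that $c\ne0$ and $a\notin cV$. Then $c=ab$ with $b$ a non-unit, and $db=0$ for some $d\ne0$. As $c\ne0$ we have $a\notin dV$, so $d=ah$ for some $h$. Then $hc=0$ and $ha\ne0$, as required.

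Since $V^*$ is pure-injective, the map $V\to V^*$ extends to $(E_0)_P$. So we have an $R$-linear map $E_0\to(R_P)^*$ sending $e$ to $1$, and the valuation rings $(R_P)^*$ may be used in Lemma~\ref{L:seq} with $M=E_0$. By Lemmas~\ref{L:exist}(1) and \ref{L:seq}(a), $R_P$ is artinian. Thus every weakly associated prime is minimal. Consequently every zerodivisor lies in a minimal prime, and $R$ embeds in the product of its localizations at the minimal primes.

Let $s\in R$. There is an integer $n(s)\ge1$ such that $s^{n(s)}=0$ in $R_P$ for all minimal primes $P$ containing $s$. Otherwise, for each $k$, we would have $s^k\ne0$ in $R_{P_k}$ for some minimal prime $P_k\ni s$, contrary to Lemma~\ref{L:seq}(a). It follows that $a^{n(a)}b^{n(b)}=0$ whenever $ab$ is nilpotent. If there were infinitely many minimal primes, the elements $a_k^{n(a_k)}$ obtained from Lemma~\ref{L:exist}(2) would contradict Lemma~\ref{L:seq}(b). Again Proposition~\ref{P:reduc} gives $(1)$. \qed

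\bigskip
For reduced rings and for arithmetical rings the answer takes a simpler form.

\begin{corollary} \label{C:red} A reduced ring is a Yoneda ring if and only if it has finitely many minimal primes.
\end{corollary}
\textbf{Proof.} For a reduced ring, condition $(1)$ of Theorem~\ref{T:inj} holds if and only if $Q$ is a finite product of fields. \qed

\begin{corollary} \label{C:arith} An arithmetical ring is a Yoneda ring if and only if it is a finite product of Pr\"ufer domains and artinian valuation rings.
\end{corollary}
\textbf{Proof.} Such products satisfy condition $(1)$ of Theorem~\ref{T:inj}. For the converse, first let $R$ be a Yoneda valuation ring and $Z$ its prime ideal of zerodivisors. By Theorem~\ref{T:inj}, $R_Z$ is artinian and $E_Z$ is injective for every injective $E$. By \cite[Theorem 3]{Cou}, $E_Z$ is injective if and only if $E$ or $Z$ is flat. If $Z$ is flat, then $ZR_Z$ is a nilpotent free ideal, so $Z=0$ and $R$ is a domain. Otherwise every injective module is flat. The injective hull of $R/sR$ then shows that every non-zerodivisor $s$ is a unit, so $R=R_Z$ is artinian.

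Now let $R$ be any arithmetical Yoneda ring. It has finitely many minimal primes, and they are pairwise comaximal. So we may assume that there is only one, say $P$, and then $R\subseteq Q=R_P$. If $R_P$ is a field, $R$ is a Pr\"ufer domain. If not, no localization of $R$ at a maximal ideal is a domain. By Lemma~\ref{L:basic}(4) and the first part, all these localizations are artinian. So $P$ is the only prime and $R=R_P$. \qed

\bigskip
The condition on relations in Theorem~\ref{T:inj}(2) holds for every coherent ring, but it cannot be dropped in general.

\begin{example} \textnormal{Let $R=\mathbb Z+\mathbb Q\varepsilon\subset\mathbb Q[\varepsilon]$, where $\varepsilon^2=0$. Its total quotient ring $\mathbb Q[\varepsilon]$ is quasi-Frobenius, and it is also the injective hull of $R$, which is therefore flat. The module $H=(0:\varepsilon)=\mathbb Q\varepsilon$ is not finitely generated, and $sH=H$ for every non-zerodivisor $s$. By Theorem~\ref{T:inj}, $R$ is not a Yoneda ring.}
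\end{example}

\end{document}
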